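\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hy}{\mathcal{H}\mathit{ycom}}
\newcommand{\ar}[1]{(\!(#1)\!)}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
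\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Koszul duality and moduli spaces of genus $0$ stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper extends the Koszul duality between the hypercommutative and
gravity operads, proved by Getzler \cite{G}, from stable curves of genus $0$
to stable maps. We begin with the original statement.

Gluing of curves makes the spaces $H^\bu(\Mbar_{0,n})$, $n\ge3$, into a
cyclic operad $\Hy$. It is generated by the fundamental classes \cite{Keel},
and its relations are the WDVV equations \cite{KM}. Getzler's theorem, part
of which is joint work with Kontsevich, continues this presentation to a
resolution. The operad $\Hy$ is Koszul, and its $p$th syzygies are the spaces
$H^p(\M_{0,n})$, whose duals form the gravity operad.

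Now let $X$ be a smooth complex projective variety which is simply connected
and \emph{convex}, meaning that $H^1(\PP^1,f^*T_X)=0$ for every
$f:\PP^1\to X$. Every flag variety $G/P$ has these properties. Gluing of
stable maps defines a cyclic operad
$$
\Hy_X\ar{n}=\bigoplus_\beta H^\bu(\Mbar_{0,n}(X,\beta),\Q),\qquad n\ge3,
$$
and the two-pointed maps form an algebra $A$ with an anti-involution, which
acts at each marked point. Filter $\Hy_X$ by its powers: $F^p$ is spanned by
the composites of $p+1$ operations. When $X$ is a point, $A=\Q$ and
$\gr\Hy_X=\Hy$.

Let $\pi:\Mbar_{0,n}(X,\beta)\to\Mbar_{0,n}$ be the stabilization map. Let
$\cV\ar{n}$ be the cohomology of its fibre over a point of $\M_{0,n}$, summed
over $\beta$. We shall see that restriction to the boundary attaches to
$v\in\cV\ar{n}$ a quadratic expression $\theta_ev$ in $\cV$, for each boundary
divisor $D_e$ of $\Mbar_{0,n}$.

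\begin{thmA}
The operad $\gr\Hy_X$ is Koszul. Its space of generators is $\cV$, and its
relations are
$$
(a\cdot u)\circ v=\pm\,u\circ(a^*\cdot v),\quad a\in A,
\qquad\text{and}\qquad
\sum_{e:\,ij|kl}\theta_ev=\sum_{e:\,ik|jl}\theta_ev .
$$
\end{thmA}

In the first relation, $a$ acts at the two points being glued. In the second,
the sums run over the divisors separating four given points as indicated. If
tensor products are taken over $A$, the first relation disappears, and the
Koszul dual has a simple form.

\begin{thmB}
The operad $\gr\Hy_X$ is Koszul over $A$, with dual cooperad
$$
\cG_X\ar{n}=H^\bu(\M_{0,n})\ot\cV\ar{n}
\cong\bigoplus_\beta H^\bu(\pi^{-1}\M_{0,n}).
$$
That is, the cobar complex of $\cG_X$ resolves $\gr\Hy_X$, and the bar complex
of $\gr\Hy_X$ has homology $\cG_X$. The bar complex of $\Hy_X$ itself also has
homology $\cG_X$.
\end{thmB}

One would like to remove from Theorem A both the associated graded and the
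convexity of $X$. We prove that neither is possible. The operad $\Hy_X$ is not
isomorphic to $\gr\Hy_X$ as soon as $X$ contains a rational curve, and
$\gr\Hy_X$ is not quadratic for the plane blown up at two points. One may
instead adjoin the one- and two-pointed maps to $\Hy_X$ as operations. For a
flag variety, this larger operad is Koszul exactly when $X$ is a product of
projective lines. We work with rational coefficients throughout, and we do not
know whether simple connectivity is needed for the Koszul property.

Getzler's theorem has been developed in several other directions. Dotsenko and
Khoroshkin \cite{DK} found a quadratic Gr\"obner basis, and Rossi and
Salvatore \cite{RS} lifted the duality to chains. Coron \cite{Coron} extended
it to all matroids with a building set. Dotsenko, Hoefel, Shadrin and
Solomadin \cite{DHSS} treated points in $\C^d$, where the homology operad is a
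nontrivial deformation of a Koszul operad, as it is here. The direct analogue
in higher genus fails on $\Mbar_{1,4}$; see \cite{AP}. For stable maps, Oprea
\cite{Oprea} found generators for the cohomology when $X$ is a flag variety of
type A, and Musta\c{t}\u{a} and Musta\c{t}\u{a} \cite{MM} described the ring
when $X=\PP^r$. Betti numbers were computed in \cite{Manin,GP}. We know of no
earlier determination of the higher syzygies.

The proof uses Getzler's theorem as an input. The main step is to show that
$R\pi_*\Q$ is a sum of shifted constant sheaves on closed strata, after which
his theorem can be applied on each stratum. The use of sheaves on
$\Mbar_{0,n}$ in Koszul duality goes back to Ginzburg and Kapranov \cite{GK}.
Supports of forgetful maps between moduli spaces of curves are studied in
\cite{Zhang,HM}. From \cite{Oprea} we take the product decomposition of the
open stratum, the treatment of fibre products, and the use of Deligne's
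spectral sequence for stable maps.

\section{Cyclic operads over an algebra}

In this section, we define bar and cobar complexes over an algebra $A$, and
show how the Koszul property passes from $A$ to $\Q$. Operads over a
semisimple algebra appear in \cite{GK}; our algebra is not semisimple. The
usual sign rule for graded vector spaces is understood.

\subsection{Trees}
The letters $S$ and $T$ denote trees with $n$ labelled legs, all of whose
vertices have valence $|v|\ge3$. An edge $e$ divides the legs into two parts,
and determines a boundary divisor $D_e\subset\Mbar_{0,n}$. We identify a tree
with the set of these partitions. Thus $|T|$ is the number of edges,
$\emptyset$ is the tree with one vertex, and $e$ also denotes a tree with one
edge. The corresponding open and closed strata are
$$
\M_T=\prod_v\M_{0,|v|},\qquad
\Mbar_T=\bigcap_{e\in T}D_e=\prod_v\Mbar_{0,|v|}.
$$
We have $\Mbar_S\cap\Mbar_T=\Mbar_{S\cup T}$, which is empty unless $S\cup T$
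is a tree. Write $\det T$ for the top exterior power of $\Q^T$.

\subsection{Operads}
Let $A$ be a unital algebra with an anti-involution $a\mapsto a^*$. An
\emph{$\mathbb{S}$-module over $A$} is a sequence of $\mathbb{S}_n$-modules
$\cW\ar{n}$, $n\ge3$, with commuting actions $a\cdot_iw$ of $A$, one for each
leg $i$, which are permuted by $\mathbb{S}_n$. Let $\cW\ar{T}$ be the tensor
product of the spaces $\cW\ar{v}$ at the vertices of $T$, taken over $A$ along
every edge. This means that the action of $a$ at one end of an edge is
identified with that of $a^*$ at the other.

Grafting of trees makes $\TT_A\cW\ar{n}=\bigoplus_T\cW\ar{T}$ into a triple,
whose algebras are the \emph{operads over $A$}. For $A=\Q$, these are the
stable cyclic operads of \cite{G}. Every operad over $A$ is also an operad
over $\Q$.

\subsection{Koszul operads}
The bar complex of an operad $\cO$ over $A$ is
$$
\BB_A\cO\ar{n}=\bigoplus_T\cO\ar{T}\ot\det T .
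$$
The homological degree is $|T|$, and the differential contracts edges.

Suppose that $\cO=\bigoplus_{p\ge0}\cO^p$, with
$\cO^p\circ\cO^q\subset\cO^{p+q+1}$. We call $p$ the \emph{level}. The level of
a labelled tree $T$ is the sum of the levels of its labels, and its
\emph{weight} is its level plus $|T|$. The differential preserves weight. We
call $\cO$ \emph{Koszul over $A$} if the homology of $\BB_A\cO$ lies in level
$0$. For $A=\Q$, this says that $\cO$ is quadratic with generators $\cO^0$, and
that the dual of its bar complex resolves its quadratic dual. This is the
definition of \cite{G}, and is the meaning of Koszul in Theorem A.

\subsection{Linear resolutions}
A \emph{cooperad} will mean an $\mathbb{S}$-module
$\cC=\bigoplus_{p\ge0}\cC^p$ over $A$, with equivariant odd maps
$\partial_e:\cC\ar{n}\to\cC\ar{e}$ which lower the level by one and are
$A$-linear at each leg. We require the derivation $\partial$ of $\TT_A\cC$
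extending $\sum_e\partial_e$ to have square zero. This convention absorbs the
suspensions of \cite{G}.

The cobar complex $\Omega_A\cC=(\TT_A\cC,\partial)$ is a dg operad, whose
homological degree is the level. A \emph{linear resolution} of $\cO$ is a
weight-preserving quasi-isomorphism $\Omega_A\cC\to\cO$ of operads over $A$.
Here $\cO^p$ has weight $p$ and homological degree $0$.

The following is the form of \cite[Theorems 4.6 and 4.13]{G} which we need.
For the first sequence, see also \cite{AP,DV}.

\begin{theorem}[Getzler]\label{getzler}
The odd cohomology of $\Mbar_{0,n}$ vanishes, and residues and Gysin maps give
exact sequences
\begin{gather}
0\to H^p(\M_{0,n})\to\bigoplus_{|T|=1}H^{p-1}(\M_T)\to\dots\to
\bigoplus_{|T|=p}H^0(\M_T)\to H^{2p}(\Mbar_{0,n})\to0,\label{cobar}\\
0\to H^p(\M_{0,n})\to\bigoplus_{|T|=p}H^0(\Mbar_T)\ot\det T\to\dots\to
H^{2p}(\Mbar_{0,n})\to0.\label{bar}
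\end{gather}
The general term of \eqref{bar} is
$\bigoplus_{|T|=p-i}H^{2i}(\Mbar_T)\ot\det T$.
\end{theorem}

\begin{proposition}\label{descent}
Let $\Omega_A\cC\to\cO$ be a linear resolution. Suppose that each
$\cC^p\ar{n}$ is a free $A$-module for the action at any one leg. Then $\cO$
is Koszul over $\Q$.
\end{proposition}

\begin{proof}
Since $\BB_\Q$ preserves quasi-isomorphisms, we may compute with
$\BB_\Q\Omega_A\cC$. This complex is a sum over pairs $T'\subset T$. The
vertices of $T$ are labelled by $\cC$, and tensor products are taken over $\Q$
along $T'$ and over $A$ along $T\setminus T'$. On this summand, weight minus
homological degree equals $|T\setminus T'|$. On $\BB_\Q\cO$, the same
difference is the level.

Filter by $|T|$. The associated graded differential fixes $T$ and removes an
edge from $T'$, so we obtain a complex $K_T$ for each $T$. It suffices to show
that the homology of $K_T$ is concentrated at $T'=T$.

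This is clear if $T$ has no edges. Otherwise, choose a vertex $v$ which meets
only one edge $e$. Deleting $v$ leaves a tree $T_1$ in which $e$ is a leg, and
$K_{T_1}$ is a complex of $A$-modules at this leg. Then $K_T$ is the cone of
the surjection
$$
K_{T_1}\ot_\Q\cC\ar{v}\longrightarrow K_{T_1}\ot_A\cC\ar{v}.
$$
Write $\cC\ar{v}=A\ot C$ for the action at $e$. The kernel is isomorphic, as a
complex, to $K_{T_1}\ot(A/\Q)\ot C$, and lies in the part where $e\in T'$. The
claim follows by induction.
\end{proof}

\section{The moduli spaces $\Mbar_{0,n}(X,\beta)$}

In this section, we construct the operad $\Hy_X$, decompose $R\pi_*\Q$, and
identify the tensor products over $A$ with homology groups. Except in
Proposition \ref{nonconvex}, $X$ is simply connected and convex. Put
$H=H^\bu(X)$.

\subsection{Stable maps}
We refer to \cite{BM,FP} for the foundations. Let $n\ge1$, and let $\beta$ be
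an effective curve class or zero. Call $(n,\beta)$ \emph{stable} if $n\ge3$ or
$\beta\ne0$. In this case, $Y_{n,\beta}=\Mbar_{0,n}(X,\beta)$ is a smooth
proper Deligne--Mumford stack with projective coarse space. Its rational
cohomology is pure and satisfies Poincar\'e duality. Let $U_{n,\beta}$ be the
open substack of maps with smooth domain.

Convexity, applied also to double covers, shows that $f^*T_X$ is globally
generated on each component of a stable map $f:C\to X$. Hence
$H^1(C,f^*T_X(-x_i))=0$ for each marked point $x_i$. So the domain and the
evaluation $\ev_i$ define a smooth map from $Y_{n,\beta}$ to the product of
the stack of prestable curves with $X$.

A \emph{decorated tree} $\tau$ has a class $\beta_v$ at each vertex, with
$(|v|,\beta_v)$ stable. Let $Z_\tau$ be the fibre product over $X$ of the
stacks $Y_{|v|,\beta_v}$ along the edges, and define $U_\tau\subset Z_\tau$
similarly. The stack $Z_\tau$ is smooth and proper over $X$ through any leg,
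and has a finite gluing map $g_\tau:Z_\tau\to Y_{n,\beta}$. The boundary of
$Y_{n,\beta}$ has normal crossings, with strata $[U_\tau/\Aut\tau]$.

We use the decomposition theorem \cite{BBD,dCM} in the following form. If $f$
maps such a smooth proper stack to a projective variety, then $Rf_*\Q$ is a
sum of shifted intersection complexes of irreducible local systems. (It
applies because the coarse space is a rational homology manifold.) Since
$\ev_i$ is smooth and $X$ is simply connected, $R\ev_{i*}\Q$ is a sum of
shifted constant sheaves. Therefore $H^\bu(Y_{n,\beta})$ is a free $H$-module
through each $\ev_i$, and for any $Z\to X$,
\begin{equation}\label{kunneth}
H^\bu(Z\times_XY_{n,\beta})=H^\bu(Z)\ot_HH^\bu(Y_{n,\beta}).
\end{equation}

\subsection{The operad $\Hy_X$}\label{operad}
Set $Y_{2,0}=X$ and $Y_{1,0}=\emptyset$, and let
$$
\cP\ar{n}=\bigoplus_\beta H^\bu(Y_{n,\beta}),\qquad n\ge1.
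$$
To compose two classes, restrict their product to the fibre product over $X$
and push forward by the gluing map. Composition with a class on $Y_{2,0}$ is
multiplication by its pullback under the evaluation map. All other
compositions raise cohomological degree by two. By base change along the
smooth evaluation maps, iterated composition along $\tau$ is $g_{\tau*}$, in
whatever order it is performed. So composition is associative.

In particular, $A=\cP\ar{2}$ is an algebra, with an anti-involution exchanging
the two points. Write $A=H\oplus A_+$, where $A_+$ is the part with
$\beta\ne0$. The spaces $\cP\ar{n}$, $n\ge3$, form the operad $\Hy_X$ over
$A$, which we abbreviate to $\cP$. Let $F^p\cP\ar{n}$ be the image of
$\bigoplus_{|T|=p}\cP\ar{T}$, and give $F^p/F^{p+1}$ level $p$. We now define
$\cV=\cP/F^1$. Corollary \ref{fibre} shows that this agrees with the
definition in the introduction.

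\subsection{Unipotent maps}
Call a local system \emph{unipotent} if it is an iterated extension of
constant ones. Call a morphism $f$ \emph{unipotent} if every $R^if_!\Q$ is a
unipotent local system. Such morphisms are closed under base change, and under
composition by the Leray spectral sequence. The property survives taking the
quotient of the source by a finite group acting over the target. It may also
be checked on the pieces of a finite stratification of the source.

\begin{lemma}\label{unipotent}
Let $n\ge3$. The map $\pi:Y_{n,\beta}\to\Mbar_{0,n}$ is unipotent over each
stratum $\M_T$, and smooth over $\M_{0,n}$.
\end{lemma}

\begin{proof}
In this proof, $\M_{0,k}$ is a point if $k\le2$. We first show that the smooth
map
\begin{equation}\label{step}
U_{k,\beta}\longrightarrow\M_{0,k}\times X,
\end{equation}
given by the domain and $\ev_1$, is unipotent. For $k\ge3$ we have
$U_{k,\beta}\cong\M_{0,k}\times U_{3,\beta}$, so we may assume $k\le3$. The
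extension by zero of $\Q$ from $U_{k,\beta}$ to $Y_{k,\beta}$ has the usual
normal crossings resolution, by sums of direct summands of the sheaves
$g_{\tau*}\Q$. Each $Z_\tau$ is smooth and proper over $X$. Hence the sheaves
$R^i\ev_{1!}\Q$ are local systems, and they are constant because $X$ is simply
connected.

Now root a decorated tree $\tau$ at its first leg, and remove its vertices one
at a time, working towards the root. This expresses
$U_\tau\to\prod_v\M_{0,|v|}$ as a composite of base changes of the maps
\eqref{step} and of the map from $X$ to a point. It is therefore smooth and
unipotent.

Let $T$ be the stabilization of the tree underlying $\tau$. On $U_\tau$, the
map $\pi$ is the above map followed by the map $\prod_v\M_{0,|v|}\to\M_T$
which forgets some factors and some marked points. The latter is smooth and
unipotent too, since $\M_{0,k+1}$ is the complement of $k$ disjoint sections in
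$\PP^1\times\M_{0,k}$ for $k\ge3$. The strata $[U_\tau/\Aut\tau]$ with given $T$
cover $\pi^{-1}\M_T$, which proves the first assertion. Over $\M_{0,n}$, the
map $\pi$ is a submersion because its restriction to every stratum is.
\end{proof}

\begin{theorem}\label{supports}
There are graded vector spaces $E_S$ such that
\begin{equation}\label{decomp}
R\pi_*\Q\cong\bigoplus_SE_S\ot\Q_{\Mbar_S}.
\end{equation}
\end{theorem}

\begin{proof}
Consider a summand given by the decomposition theorem. By Lemma
\ref{unipotent}, its cohomology sheaves are unipotent local systems on every
stratum. Its support is thus an irreducible closed union of strata, that is,
some $\Mbar_S$. On $\M_S$, it is a shift of a local system which is both
irreducible and unipotent, hence of $\Q$. Since $\Mbar_S$ is smooth, the
summand is a shift of $\Q_{\Mbar_S}$.
\end{proof}

We fix such a decomposition for each $\beta$. From now on, sums over $\beta$
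are left implicit when no class is displayed.

\subsection{Tensor products over $A$}
Let $W_T=\pi^{-1}\Mbar_T\subset Y_{n,\beta}$. Given integers $k_e\ge0$ for
$e\in T$, insert $k_e$ bivalent vertices in the edge $e$. Let $Z_{T,k}$ be the
disjoint union of the $Z_\tau$ over all decorations $\tau$ of the resulting
tree with total class $\beta$. Gluing maps $Z_{T,k}$ to $W_T$.

\begin{proposition}\label{tensor}
Poincar\'e duality on $Z_{T,0}$, followed by push-forward, induces an
isomorphism
$$
\cP\ar{T}\cong H_\bu(W_T).
$$
For $T\subset T'$, the composition $\cP\ar{T'}\to\cP\ar{T}$ corresponds to
push-forward along $W_{T'}\subset W_T$.
\end{proposition}

\begin{proof}
Every closed stratum is a retract of $\Mbar_{0,n}$: for each vertex, keep one
marked point in each direction and forget the rest. So
$H^\bu(\Mbar_S)\to H^\bu(\Mbar_{S\cup T})$ is surjective. By \eqref{decomp}
and proper base change, $H^\bu(Y_{n,\beta})\to H^\bu(W_T)$ is surjective.
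Hence $H^j(W_T)$ is pure of weight $j$.

Orient the edges of $T$. For a stable map in $W_T$, the nodes which induce a
given partition $e\in T$ form a nonempty linearly ordered set. A point of
$Z_{T,k}$ above this map is a choice of $k_e+1$ of these nodes, for each $e$.
The direct images of $\Q$ from the $Z_{T,k}$, placed in degree
$|k|=\sum k_e$, therefore form a resolution of $\Q_{W_T}$. Indeed, each stalk
is a tensor product of cochain complexes of simplices. We obtain a spectral
sequence of mixed Hodge structures \cite{Deligne}
$$
E_1^{s,j}=\bigoplus_{|k|=s}H^j(Z_{T,k})\Longrightarrow H^{s+j}(W_T).
$$
As $E_1^{s,j}$ is pure of weight $j$, we have
$E_2^{s,j}=\gr^W_jH^{s+j}(W_T)$, which vanishes for $s>0$. Dualizing gives an
exact sequence
\begin{equation}\label{tor}
\dots\to\bigoplus_{|k|=1}H_\bu(Z_{T,k})\to H_\bu(Z_{T,0})\to H_\bu(W_T)\to0.
\end{equation}

By duality and \eqref{kunneth}, $H_\bu(Z_{T,0})$ is the tensor product of the
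$\cP\ar{v}$ over $H$. The preceding term has an extra factor $A_+$ on one
edge, and the differential is the difference of its actions on the two ends.
The cokernel is thus the tensor product over $A$. The last assertion holds
because gluing $Z_{T',0}\to W_T$ factors through $Z_{T,0}$.
\end{proof}

The whole complex \eqref{tor} is obtained by inserting the bar resolution of
$A$ relative to $H$ in every edge. Its exactness says that the tensor products
$\cP\ar{T}$ agree with the derived ones.

\section{Koszul duality over $A$}

In this section, we prove Theorem B. We express the filtration, the
compositions and the cocompositions in terms of \eqref{decomp}, and then apply
Theorem \ref{getzler} to each summand.

\subsection{The filtration}
By Poincar\'e duality on $Y_{n,\beta}$, the space $H_\bu(W_T)$ is the
hypercohomology of $R\pi_*\Q$ with supports in $\Mbar_T$. Proposition
\ref{tensor}, Theorem \ref{supports} and the Thom isomorphism give, up to even
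shifts in degree,
\begin{equation}\label{model}
\cP\ar{T}\cong\bigoplus_SE_S\ot H^\bu(\Mbar_{S\cup T}).
\end{equation}
For $e\notin T$, the composition $\gamma_e:\cP\ar{T\cup e}\to\cP\ar{T}$
enlarges supports, so it respects the sum over $S$. It is the identity on the
summands with $e\in S$, and the Gysin map on the others.

Give $\cP\ar{T}$ the tensor product filtration. Thus $F^j\cP\ar{T}$ is the sum
of the images of the $\cP\ar{T'}$ with $T'\supset T$ and $|T'\setminus T|=j$.

\begin{lemma}\label{level}
Assign level $i+|S\setminus T|$ to $E_S\ot H^{2i}(\Mbar_{S\cup T})$. Then
$F^j\cP\ar{T}$ is the sum of the terms of level at least $j$. In particular,
\begin{equation}\label{VT}
\cV\ar{T}\cong\bigoplus_{S\subset T}E_S .
\end{equation}
\end{lemma}

\begin{proof}
Each $\gamma_e$ raises the level by exactly one. It remains to see that every
term of positive level lies in the sum of the images of the $\gamma_e$. If
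$S\not\subset T$, take $e\in S\setminus T$. If $S\subset T$, then $i>0$, and
$H^{2i}(\Mbar_T)$ is spanned by Gysin images from its boundary divisors, by
\eqref{bar}. Finally, $\cV\ar{T}=\cP\ar{T}/F^1$ by right exactness of the
tensor product.
\end{proof}

\begin{corollary}\label{fibre}
Restriction and cup product give isomorphisms
$$
\cV\ar{n}\cong H^\bu(\pi^{-1}(x)),\quad x\in\M_{0,n},
\qquad
H^\bu(\M_{0,n})\ot\cV\ar{n}\cong H^\bu(\pi^{-1}\M_{0,n}).
$$
\end{corollary}

\begin{proof}
The subspace $F^1$ restricts to zero over $\M_{0,n}$, and only the summand
$S=\emptyset$ of \eqref{decomp} survives there.
\end{proof}

\subsection{The cooperad $\cG_X$}
Suppose that $e\notin T$ and that $T\cup e$ is a tree. Cap product with the
pullback of $[D_e]\in H^2_{D_e}(\Mbar_{0,n})$ maps $H_\bu(W_T)$ to
$H_\bu(W_{T\cup e})$, and so defines
$$
\theta_e:\cP\ar{T}\longrightarrow\cP\ar{T\cup e}.
$$
These maps commute with one another. They are $A$-linear at each leg by the
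projection formula, since gluing a two-pointed map to a leg does not change
the stabilized curve.

A local equation of $D_e$ pulls back, up to a unit, to the product of the
smoothing parameters of the nodes inducing $e$. So the pullback of $D_e$ to
$Z_{T,0}$ is a reduced divisor with normalization $Z_{T\cup e,0}$, and
$\theta_e$ is induced by the restriction
$H^\bu(Z_{T,0})\to H^\bu(Z_{T\cup e,0})$. In particular, $\theta_e$ acts only
on the tensor factor at the vertex of $T$ which is split by $e$.

Products with classes from the base respect \eqref{model}. If $e\notin S$,
then $\theta_e$ is restriction from $\Mbar_{S\cup T}$ to
$\Mbar_{S\cup T\cup e}$. If $e\in S$, it is multiplication by the class of
$D_e$. In both cases it preserves the level. It therefore descends to $\cV$,
where by \eqref{VT} it is the inclusion
\begin{equation}\label{theta}
\bigoplus_{S\subset T}E_S\subset\bigoplus_{S\subset T\cup e}E_S .
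\end{equation}
Define
$$
\cG_X^p\ar{n}=H^p(\M_{0,n})\ot\cV\ar{n},\qquad
\partial_e=\Res_{D_e}\ot\,\theta_e .
$$
Residues anticommute and the $\theta_e$ commute, so $\cG_X$ is a cooperad over
$A$.

\begin{theorem}\label{duality}
The identity of $\cV$ extends to a linear resolution
$\Omega_A\cG_X\to\gr\cP$. The operad $\gr\cP$ is Koszul over $A$, and
$$
H_p(\BB_A\gr\cP\ar{n})\cong H^p(\M_{0,n})\ot\cV\ar{n}.
$$
\end{theorem}

\begin{proof}
Fix a tree $T$. By \eqref{VT} and \eqref{theta}, there is an isomorphism of
complexes
$$
(\Omega_A\cG_X)\ar{T}
=\bigoplus_{T'\supset T}H^\bu(\M_{T'})\ot\cV\ar{T'}
\cong\bigoplus_SE_S\ot\bigoplus_{T'\supset S\cup T}H^\bu(\M_{T'}),
$$
where the differential on the right is the sum of the residues. Composition
maps the part of homological degree zero to $\gr(\cP\ar{T})$. In terms of
\eqref{model}, it sends $1\in H^0(\M_{T'})$ to the class of $\Mbar_{T'}$ in
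$\Mbar_{S\cup T}$. The summand indexed by $S$ is therefore $E_S$ tensored with
the resolutions \eqref{cobar} for all the vertices of $S\cup T$. Hence
$(\Omega_A\cG_X)\ar{T}$ is a resolution of $\gr(\cP\ar{T})$.

The case $T=\emptyset$ is the first assertion. Since $H_0$ commutes with tensor
products of nonnegatively graded complexes, the general case now gives
\begin{equation}\label{grT}
(\gr\cP)\ar{T}\cong H_0\bigl((\Omega_A\cG_X)\ar{T}\bigr)\cong\gr(\cP\ar{T}).
\end{equation}
It follows that
$$
\BB_A\gr\cP\ar{n}\cong
\bigoplus_SE_S\ot\bigoplus_TH^\bu(\Mbar_{S\cup T})\ot\det T .
$$
If $S\ne\emptyset$, choose $e\in S$. Then $\gamma_e$ identifies the terms with
$e\in T$ with those with $e\notin T$, so the summand is the cone of an
isomorphism and is acyclic. The summand with $S=\emptyset$ is $\cV\ar{n}$
tensored with the bar complex of $\Hy$, whose homology is given by
\eqref{bar}. Explicitly, $\omega\ot v$ corresponds to the cycle
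$\sum_{|T|=p}\Res_T\omega\ot\theta_Tv$, where $\theta_T=\prod_{e\in T}\theta_e$
and the iterated residue takes values in $\det T$.
\end{proof}

The next corollary completes the proof of Theorem B.

\begin{corollary}
We have $H_p(\BB_A\cP\ar{n})\cong H^p(\M_{0,n})\ot\cV\ar{n}$.
\end{corollary}

\begin{proof}
Place $F^j\cP\ar{T}$ in filtration $j+|T|$. This filtration is finite, and by
\eqref{grT} the associated graded complex is $\BB_A\gr\cP\ar{n}$. Its homology
in degree $p$ has weight $p$. The remaining differentials lower the degree and
raise the weight, so they vanish.
\end{proof}

\section{Koszul duality over $\Q$}

In this section, we show that the generators are free over $A$ at each leg,
and deduce Theorem A. The letter $\rho$ denotes a map forgetting the last
marked point, and $m\in H^0(Y_{3,0})$ is the fundamental class.

\subsection{Families of rational curves}
Let $(n,\beta)$ be stable, so that $\rho:Y_{n+1,\beta}\to Y_{n,\beta}$ is the
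universal curve, and let $\sigma$ be one of its marked sections. For every
decorated tree $\tau$ with one edge, choose one of its two vertices. Attaching
the leg $n+1$ there gives a tree $\tau^+$ and a map
$\rho_\tau:Z_{\tau^+}\to Z_\tau$. The following decomposition is of a familiar
kind; compare \cite{Keel}.

\begin{lemma}\label{curve}
The maps $\rho^*$, $\sigma_*$ and $g_{\tau^+*}\rho_\tau^*$ give an isomorphism
$$
H^j(Y_{n,\beta})\oplus H^{j-2}(Y_{n,\beta})\oplus
\bigoplus_\tau H^{j-2}(Z_\tau)\cong H^j(Y_{n+1,\beta}).
$$
\end{lemma}

\begin{proof}
They are induced by a morphism
$\Q\oplus\Q[-2]\oplus\bigoplus_\tau g_{\tau*}\Q[-2]\to R\rho_*\Q$. Consider
its stalk at a map with domain $C$. The first summand gives $H^0(C)$, and
$H^1(C)=0$. A class in $H^2(C)$ is determined by its degrees on the
components. The section gives a class of total degree one. Each node gives the
class of the divisor swept out by the chosen side of that node. This has
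degree $-1$ on the adjacent component on that side, degree $1$ on the other
adjacent component, and degree $0$ elsewhere. As the dual graph is a tree,
these classes form a basis of $H^2(C)$.
\end{proof}

For $c\in\cP\ar{1}$, the class $\rho^*c$ lies in $A_+$. We let it act by
gluing at the original marked point.

\begin{lemma}\label{recursion}
There are isomorphisms, $A$-linear at the first leg,
\begin{align}
(A\ot_HA)\oplus\bigl(\cP\ar{1}\ot_H\cV\ar{3}\bigr)&\cong\cV\ar{3},
\label{three}\\
\cV\ar{n}\oplus\bigl(\cP\ar{1}\ot_H\cV\ar{n+1}\bigr)&\cong\cV\ar{n+1},
\qquad n\ge3.\label{next}
\end{align}
In both cases, $c\ot v$ is sent to the action of $\rho^*c$ on the last leg of
$v$.
\end{lemma}

\begin{proof}
Note that $\cV\ar{3}=\cP\ar{3}$. Apply Lemma \ref{curve} with $n=2$ and
$\sigma$ the second section. If $\tau$ separates the two legs, choose the
vertex carrying the second. Otherwise, choose the vertex without legs; these
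trees contribute $\cP\ar{1}\ot_H\cV\ar{3}$. The remaining terms, together with
$H^\bu(Y_{3,0})$, are
$$
H\cdot_1m,\qquad\sigma_*A_+=A_+\cdot_1m,\qquad\rho^*A_+,\qquad
A_+\cdot_1\rho^*A_+\cong A_+\ot_HA_+ .
$$
They form the $A$-module $A\ot_H(H\oplus A_+)$. This proves \eqref{three}.

For \eqref{next}, choose distinct points $x_1,\dots,x_{n+1}\in\PP^1$, and let
$\Phi_n$ and $\Phi_{n+1}$ be the corresponding fibres of $\pi$. They are
smooth by Lemma \ref{unipotent}. Their cohomology is $\cV\ar{n}$ and
$\cV\ar{n+1}$, with $A$ acting through the restricted gluing maps, by
transversality.

The fibre of $\rho:\Phi_{n+1}\to\Phi_n$ over a stable map is the part $\Gamma$
of its domain lying over $x_{n+1}$. This is a point or a tree of rational
curves. The components of such a tree correspond to the nodes lying over
$x_{n+1}$, by taking on each the node nearest to the main component. Cutting
at a node shows that maps in $\Phi_n$ with a chosen node over $x_{n+1}$ are
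parametrized by a finite map
$$
g:\coprod_{\beta'+\beta''=\beta}
\Phi_{n+1,\beta'}\times_XY_{1,\beta''}\longrightarrow\Phi_{n,\beta}.
$$
As before, pullback and the Gysin maps from
$\Phi_{n+1,\beta'}\times_XY_{2,\beta''}$ define a morphism
$\Q\oplus g_*\Q[-2]\to R\rho_*\Q$. The class attached to a node has degree
$-1$ on the corresponding component, degree $1$ on the preceding component if
that lies in $\Gamma$, and degree $0$ elsewhere. These classes are a basis of
$H^2(\Gamma)$, which gives the isomorphism \eqref{next}.

It is $A$-linear on the second summand because the actions at different legs
commute. On the first summand, we use the formula
$\rho^*(a\cdot_1v)=a\cdot_1\rho^*v+(\rho^*a)\circ v$ in $\cP$. The last term
composes two operations with at least three legs each, so it vanishes in
$\cV$.
\end{proof}

\begin{theorem}\label{free}
The space $\cV\ar{n}$ is a free $A$-module for the action at any one leg.
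\end{theorem}

\begin{proof}
Write $\cP\ar{1}=H\ot C$, where $C$ is graded by nonzero classes $\beta$.
Both \eqref{three} and \eqref{next} have the form $M\cong N\oplus(C\ot M)$.
Iteration terminates in each class $\beta$, and gives
$M\cong\bigoplus_{k\ge0}C^{\ot k}\ot N$. Since $A$ is free over $H$, the module
$A\ot_HA$ is free over $A$. The result follows by induction on $n$ and
symmetry.
\end{proof}

\subsection{Proof of Theorem A}
By Theorems \ref{duality} and \ref{free}, Proposition \ref{descent} applies,
so $\gr\cP$ is Koszul over $\Q$. Moreover $\gr\cP=H_0(\Omega_A\cG_X)$ is the
quotient of $\TT_A\cV$ by the ideal generated by
$\partial(H^1(\M_{0,n})\ot\cV\ar{n})$. The first relation of Theorem A presents
$\TT_A\cV$ as a quotient of $\TT_\Q\cV$. The space $H^1(\M_{0,n})$ is spanned
by logarithmic differentials of cross-ratios, and their residues give the
second. \qed

\section{The limits of the theorem}

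In this section, we show that the associated graded and the convexity
hypothesis cannot be dropped from Theorem A. We then examine the effect of
adjoining the operations with fewer than three legs.

\begin{proposition}
If $X$ contains a rational curve, then $\Hy_X$ and $\gr\Hy_X$ are not
isomorphic as operads over $\Q$.
\end{proposition}

\begin{proof}
An isomorphism $\gr\cP\to\cP$ preserves the filtration by powers. After
composing with an automorphism, we may assume that it induces the identity on
$\gr\cP$. It then restricts to a section $s:\cV\to\cP$ which is the identity
for $n=3$. Moving $a\in A$ across an edge and back, we find
$$
s(a\cdot_iv)\circ_im=(a\cdot_is(v))\circ_im .
$$
Composition with $m$ is push-forward along a section of the universal curve,
and is injective. So $s$ is $A$-linear at every leg. Replacing $s$ by its
homogeneous component, we obtain an $A$-linear section preserving both $\beta$
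and cohomological degree. It fixes the fundamental classes, since $F^1$
vanishes in degree zero. Hence the submodule which they generate under the
actions of $A$ meets $F^1$ trivially.

Let $h$ be an ample class, and let $\beta$ be the class of a rational curve of
minimal degree $d=h\cdot\beta$. A stable map of class $\beta$ has just one
component which is not contracted. Let $D_I$ be the divisor on which the
points in $I$ split off on a contracted curve. Pulling back from $\Mbar_{0,4}$
to $Y_{5,\beta}$ gives
$$
D_{15}+D_{145}+D_{23}+D_{234}=D_{25}+D_{245}+D_{13}+D_{134}.
$$
Multiply by $\ev_5^*h$ and push forward to $Y_{4,\beta}$. The result is
$$
\ev_1^*h-\ev_2^*h+d\,D_{234}-d\,D_{134}=d\,(D_{13}-D_{23}).
$$
The left side is obtained from fundamental classes by the actions of $A$,
while the right side lies in $F^1$. It is not zero: it has degree $d$ on the
curve obtained by moving the first point along a fixed map in $U_{3,\beta}$.
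This is a contradiction.
\end{proof}

Next, let $X$ be the blow-up of $\PP^2$ at two points, with exceptional
classes $\beta_1$ and $\beta_2$. The only effective summands of
$\beta_1+\beta_2$ are $0$, $\beta_1$, $\beta_2$ and the class itself. We have
$Y_{n,\beta_i}\cong\Mbar_{0,n}(\PP^1,1)$ and
$Y_{n,\beta_1+\beta_2}=\emptyset$. Thus the definition in \ref{operad} applies
without change in these four classes.

\begin{proposition}\label{nonconvex}
For this surface, $\gr\Hy_X$ has a cubic relation in class $\beta_1+\beta_2$
which does not follow from quadratic relations.
\end{proposition}

\begin{proof}
Let $m_i$ be the fundamental class of $Y_{3,\beta_i}$. In the free operad,
consider the cubic monomials with five legs and class $\beta_1+\beta_2$, whose
labels have cohomological degree zero. Each has three trivalent vertices,
labelled $m$, $m_1$ and $m_2$, and each vanishes in $\gr\Hy_X$. Let $\varphi$
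be the linear form which is $1$ when $m$ labels the middle vertex, and $0$
otherwise. It suffices to show that $\varphi$ kills the composite of a
quadratic relation with a generator.

For a relation of class $\beta_1+\beta_2$, this holds because $m_1$ and $m_2$
are adjacent in every term. A relation of class $\beta_1$ has the form
$\sum c_{ij}D_{ij}=0$ on $\Mbar_{0,4}(\PP^1,1)$. After $m_2$ is attached at the
leg $i$, the value of $\varphi$ is $\sum_{j\ne i}c_{ij}$. This is the degree of
the relation on the curve obtained by moving the $i$th point, so it is zero.
The class $\beta_2$ is symmetric, and there is no generator of class
$\beta_1+\beta_2$ to compose with a relation of class $0$.
\end{proof}

\subsection{The extended operad}
Let $\Hy_X^+$ be the unital cyclic operad over $\Q$ formed by all the
$\cP\ar{n}$, $n\ge1$, augmented by $H\to\Q$. Its bar complex is a sum over
trees with vertices of any positive valence, labelled by the augmentation
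ideal. We call it \emph{Koszul} if the augmentation ideal has a grading by
positive integers, compatible with $\beta$ and additive under composition, for
which the bar homology with $s$ vertices lies in grade $s$.

\begin{theorem}
For a flag variety $X=G/P$, the operad $\Hy_X^+$ is Koszul if and only if
$X\cong(\PP^1)^k$ for some $k\ge0$.
\end{theorem}

\begin{proof}
The part of the bar complex with $(n,\beta)=(2,0)$ is the bar complex of $H$.
So if $\Hy_X^+$ is Koszul, then $H$ is a quadratic algebra. By Borel's
presentation, $H$ is a complete intersection of embedding dimension
$g\le\rk G$. It is therefore defined by $g$ quadrics, and the $(g+1)$st power
of its maximal ideal vanishes. The powers of an ample class show that
$\dim X\le g$. A nontrivial flag variety of a simple group has dimension at
least the rank, with equality only for projective space. Hence every factor of
$X$ is a projective space. Then $g$ is the number of factors, and each must be
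a line.

Conversely, let $X=(\PP^1)^k$, so that $H$ is a Koszul algebra. Give $H^j(X)$
grade $j/2$, and give $H^j(Y_{n,\beta})$ grade $j/2+1$ for stable $(n,\beta)$.
Fix such a pair and a point $o\in X$. A superscript $o$ will denote the fibre
of $\ev_1$ over $o$.

A tree in the bar complex is a decorated tree $\tau$, with strings of elements
of $H^{>0}$ on its edges and legs. Filter by the number of vertices of $\tau$.
Each vertex label is free over $H$ in the direction of the first leg. So, up
to quasi-isomorphism, the strings on the edges may be replaced by tensor
products over $H$, and the string on the first leg by $-\ot_H\Q$. What remains
is the complex
$$
N=\bigoplus_\tau\bigl(H^\bu(Z_\tau^o)\ot\det\tau\bigr)_{\Aut\tau},
$$
with strings attached to the other $n-1$ legs. Now $N$ is the first page of
Deligne's spectral sequence for $U^o_{n,\beta}\subset Y^o_{n,\beta}$
\cite{Deligne,Oprea}. Its homology in cohomological degree $j$, on trees with
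$p$ edges, is $\gr^W_{j+2p}H^{j+p}(U^o_{n,\beta})$.

Let $\Rat_\beta$ be the space of maps $\PP^1\to X$ of class $\beta$ sending
$\infty$ to $o$. Then $U^o_{n,\beta}=\M_{0,n}\times\Rat_\beta$ for $n\ge3$. For
$n=2$ and $n=1$, it is the quotient of $\Rat_\beta$ by $\C^\times$ and by the
affine group, respectively. The space of based rational functions of degree
$d>0$ has the rational cohomology of a circle \cite{CCMM}. The resultant is a
nonconstant unit on it, so its logarithmic differential generates $H^1$. The
resultants of the factors thus define a rational cohomology isomorphism from
$\Rat_\beta$ to a torus. They are invariant under translations, and transform
by nontrivial characters under dilations. In every case, therefore,
$H^i(U^o_{n,\beta})$ is pure of weight $2i$.

It follows that the homology of $N$ lies at $j=0$, where the grade equals the
number of vertices. In particular, $H^{>0}$ acts on it by zero. Filtering by
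the lengths of the remaining strings gives a spectral sequence with second
page $H_\bu(N)\ot\Tor^H(\Q,\Q)^{\ot(n-1)}$. Here too the grade equals the
number of vertices, because $H$ is Koszul. This also shows that the operad is
generated in grade $1$, so all its grades are integers.
\end{proof}

\section{The Poincar\'e polynomials of the Koszul dual}

In this section, we compute the size of the resolution in Theorem B. Write
$P(Z)=\sum_it^i\dim H^i(Z)$, and put
$$
y=\sum_{\beta\ne0}z^\beta\,\frac{P(Y_{1,\beta})}{P(X)} .
$$
For projective spaces and other flag varieties, see \cite{GP,Manin} for the
calculation of these polynomials.

\begin{theorem}
Let $s$ record the level, $t$ the cohomological degree in $\cV$, and $z$ the
curve class. The Poincar\'e series of $\cG_X\ar{n}$ is
$$
P(X)\,\frac{(1+y)(1+t^4y)}{(1-t^2y)^n}\,\prod_{i=2}^{n-2}(1+is).
$$
\end{theorem}

\begin{proof}
Let $u$ and $v_n$ be the Poincar\'e series of $A_+$ and $\cV\ar{n}$, divided by
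$P(X)$. Lemma \ref{curve} with $n=1$, and Lemma \ref{recursion}, give
$$
u=(1+t^2)y+t^2yu,\qquad v_3=(1+t^2u)(1+u)+t^2yv_3,\qquad
v_{n+1}=v_n+t^2yv_{n+1}.
$$
The first equation yields $1+u=(1+y)/(1-t^2y)$ and
$1+t^2u=(1+t^4y)/(1-t^2y)$, and the others then determine $v_n$. The last
factor is the Poincar\'e polynomial of $\M_{0,n}$.
\end{proof}

For example, take $X=\PP^1$ and maps of degree one. The generators with $n$
legs have Poincar\'e polynomial $(1+t^2)(1+nt^2+t^4)$, which is that of $\PP^3$
blown up along $n$ disjoint lines.

\begin{thebibliography}{99}

\bibitem{AP} J. Alm and D. Petersen, \emph{Brown's dihedral moduli space and
freedom of the gravity operad}, arXiv:1509.09274.

\bibitem{BM} K. Behrend and Yu. Manin, \emph{Stacks of stable maps and
Gromov--Witten invariants}, Duke Math. J. \textbf{85} (1996), 1--60.

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux
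pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{dCM} M. de Cataldo and L. Migliorini, \emph{The decomposition theorem,
perverse sheaves and the topology of algebraic maps}, Bull. Amer. Math. Soc.
\textbf{46} (2009), 535--633.

\bibitem{CCMM} F. Cohen, R. Cohen, B. Mann and R. J. Milgram, \emph{The topology
of rational functions and divisors of surfaces}, Acta Math. \textbf{166}
(1991), 163--221.

\bibitem{Coron} B. Coron, \emph{Matroids, Feynman categories, and Koszul
duality}, arXiv:2211.12370.

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math.
IHES \textbf{40} (1971), 5--57, and \textbf{44} (1974), 5--77.

\bibitem{DHSS} V. Dotsenko, E. Hoefel, S. Shadrin and G. Solomadin,
\emph{Operads of moduli spaces of points in $\C^d$ revisited},
arXiv:2509.20331.

\bibitem{DK} V. Dotsenko and A. Khoroshkin, \emph{Quillen homology for operads
via Gr\"obner bases}, Doc. Math. \textbf{18} (2013), 707--747.

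\bibitem{DV} C. Dupont and B. Vallette, \emph{Brown's moduli spaces of curves
and the gravity operad}, arXiv:1509.08840.

\bibitem{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and
quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997),
45--96.

\bibitem{G} E. Getzler, \emph{Operads and moduli spaces of genus $0$ Riemann
surfaces}, in ``The moduli space of curves,'' Progr. Math. \textbf{129}
(1995), 199--230; arXiv:alg-geom/9411004.

\bibitem{GP} E. Getzler and R. Pandharipande, \emph{The Betti numbers of
$\Mbar_{0,n}(r,d)$}, arXiv:math/0502525.

\bibitem{GK} V. Ginzburg and M. Kapranov, \emph{Koszul duality for operads},
Duke Math. J. \textbf{76} (1994), 203--272.

\bibitem{HM} \emph{Hodge modules, decomposition theorem, and moduli of curves},
preprint, arXiv:2612.26956.

\bibitem{Keel} S. Keel, \emph{Intersection theory of moduli space of stable
$n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330}
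(1992), 545--574.

\bibitem{KM} M. Kontsevich and Yu. Manin, \emph{Gromov--Witten classes, quantum
cohomology, and enumerative geometry}, Commun. Math. Phys. \textbf{164}
(1994), 525--562.

\bibitem{Manin} Yu. Manin, \emph{Stable maps of genus zero to flag spaces},
Topol. Methods Nonlinear Anal. \textbf{11} (1998), 207--217.

\bibitem{MM} A. Musta\c{t}\u{a} and A. Musta\c{t}\u{a}, \emph{The Chow ring of
$\overline{M}_{0,m}(\PP^n,d)$}, arXiv:math/0507464.

\bibitem{Oprea} D. Oprea, \emph{The tautological rings of the moduli spaces of
stable maps to flag varieties}, arXiv:math/0404280.

\bibitem{RS} T. Rossi and P. Salvatore, \emph{Chain level Koszul duality
between the Gravity and Hypercommutative operads}, arXiv:2412.03474.

\bibitem{Zhang} H. Zhang, \emph{A Murphy's law for supports of forgetful maps
between moduli spaces of stable pointed curves}, arXiv:2608.10461.

\end{thebibliography}
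\end{document}
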